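\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cbf}{\mathbf c}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\title[Non-radiative solutions of arbitrary size]{Classification and rigidity of non-radiative solutions of arbitrary size for radial energy-critical wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A wave is non-radiative if no energy remains in a region $r>R+|t|$ as $t\to\pm\infty$. Collot, Duyckaerts, Kenig and Merle classified the small radial ones for $R>0$, for energy-critical nonlinearities that are analytic or, in certain dimensions, of power type. We first classify those of any size, in every dimension and for every $C^1$ nonlinearity. They depend on as many parameters as in the linear case, or on one more, and the period function of an oscillator decides which. We then treat $R<0$ for analytic nonlinearities. One such region forces a solution to be stationary, if the solution is global and bounded in one time direction, or if the equation belongs to a class of geometric models containing Yang--Mills. For $R=0$ this can fail.
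\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Non-radiative solutions and rigidity theorems}

We write radial energy-critical wave equations in the form
\begin{equation}\label{eq}
\pa_t^2w-\pa_r^2w-\frac1r\pa_rw+\frac{f(w)}{r^2}=0,\qquad f\in C^1(\Rb),\quad f(0)=0,\quad f'(0)=\nu^2,\quad \nu>0 .
\end{equation}
If $\nu=\frac N2-1$, then $u=r^{-\nu}w$ solves a semilinear wave equation on $\Rb^N$. The focusing critical equation, $k$-equivariant wave maps and radial Yang--Mills fields correspond to
\begin{align}
\label{power} f(w)&=\nu^2w-|w|^{\frac4{N-2}}w,\\
\label{wm} f(w)&=\tfrac{k^2}2\sin 2w,\\
\label{ym} f(w)&=2w(1-w)(2-w).
\end{align}
For $R\geq0$ let $\Hc_R$ be the space with norm
$$
\|(w_0,w_1)\|_{\Hc_R}^2=\int_R^\infty\Big((\pa_rw_0)^2+\frac{w_0^2}{r^2}+w_1^2\Big)r\,dr .
$$
In terms of $u$, this is the radial space $\dot H^1\times L^2(|x|>R)$. Set $\vec w=(w,\pa_tw)$ and
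$$
\Omega(t_0,R)=\{(t,r):\ r>0,\ r>R+|t-t_0|\},\qquad \Omega_R=\Omega(0,R).
$$
When $R>0$ we call $\Omega(t_0,R)$ a \emph{wedge}. A distributional solution in a wedge is \emph{non-radiative} if $\vec w$ is the restriction of an element of $C^0(\Rb,\Hc_R)$ and
$$
\lim_{t\to\pm\infty}\|\vec w(t)\|_{\Hc_{R+|t-t_0|}}=0 .
$$
For $R\leq 0$, a solution in $\Omega_R$ is non-radiative if it is so in each wedge whose closure lies in $\Omega_R$.

These solutions are the obstruction in the channels of energy method of Duyckaerts, Kenig and Merle \cite{DKM11,DKM13}. For \eqref{power} with $N=3,4$ and \eqref{wm} with $k=1$ they are all stationary \cite{DKM13,DKMM}. Collot, Duyckaerts, Kenig and Merle \cite{CDKM} proved that for $R>0$ the small ones form a family with $\lfloor\frac{N-1}2\rfloor$ parameters. Their theorem covers entire nonlinearities when $N\geq4$, and \eqref{power} when $N$ is odd or $N=4,6$. Larger classes of nonlinearities were treated in dimension $3$ by Shen \cite{Sh} and in dimension $5$ by Li, Shen and Wang \cite{LSW}. C\^ote and Laurent \cite{CL} studied small solutions without symmetry.

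When $\nu>1$ these families contain non-stationary solutions, and one must decide whether any of them can be continued to the axis with finite energy. The rigidity theorems of \cite{DKM23} (odd $N$) and \cite{CDKM6} ($N=6$, $k=2$ and Yang--Mills) exclude this for global solutions that are non-radiative in \emph{every} wedge. Jendrej and Lawrie \cite{JL} proved for all $k$ that a wave map which is a pure multi-bubble in both time directions is stationary.

\subsection{Classification without size restriction}

Let $d=\lceil\nu\rceil$, so that $d=\lfloor\frac{N-1}2\rfloor$ if $\nu=\frac N2-1$. The linear equation, $f(w)=\nu^2w$, has the non-radiative solutions
\begin{equation}\label{free}
r^{j-\nu}p_j(t/r),\qquad 0\leq j\leq d-1,
\end{equation}
where $p_j$ is a polynomial of degree $j$. Let $\mathcal P_R\subset\Hc_R$ be the span of their data at $t=0$. If $\nu$ is an integer, the next solution $p_\nu(t/r)$ has logarithmically divergent energy. Its fate under the nonlinearity depends on the period $T(a)$, defined for small $a\neq0$, of the solution of
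$$
\Phi''+f(\Phi)=0,\qquad \Phi(0)=a,\quad\Phi'(0)=0 .
$$

\begin{definition}
We call $f$ \emph{resonant} if $\nu$ is an integer and, for some $a_0>0$,
$$
T(a)<\frac{2\pi}\nu\quad\text{for }0<a\leq a_0,\qquad\text{and}\qquad\int_0^{a_0}\frac{a\,da}{2\pi/\nu-T(a)}<\infty .
$$
\end{definition}

\begin{theorem}[Classification of all non-radiative waves for $R>0$]\label{th:main}
Let $f$ be as in \eqref{eq}. Put $D=d+1$ if $f$ is resonant and $D=d$ otherwise. There is a family $(U_\cbf)_{\cbf\in\Rb^D}$ of $C^1$ solutions, with $U_\cbf$ defined on $\{r>\rho_\cbf(t)\}$ for a $1$-Lipschitz function $\rho_\cbf\geq0$, that has the following properties.
\begin{enumerate}
\item \emph{Existence.} $U_\cbf$ is non-radiative in $\Omega(t_0,R)$ whenever $R>\rho_\cbf(t_0)$. On any compact set of parameters, $\cbf\mapsto\vec U_\cbf(0)\in\Hc_R$ is continuous for large $R$. If $|f(w)|\lesssim|w|$ on $\Rb$, then $\rho_\cbf\equiv0$.
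\item \emph{Uniqueness.} Any non-radiative solution in a wedge, whatever its size, is the restriction of exactly one $U_\cbf$.
\item \emph{Small solutions.} Let $R>0$, and let $\mathcal M_R\subset\Hc_R$ be the set of data of non-radiative solutions in $\Omega_R$. If $f$ is not resonant, then near $0$ the set $\mathcal M_R$ is the graph of a Lipschitz map from $\mathcal P_R$ to $\mathcal P_R^\perp$. If $f$ is resonant, then each neighbourhood of $0$ in $\mathcal M_R$ contains a topological ball of dimension $d+1$.
\end{enumerate}
\end{theorem}

For $R<0$ the region $\Omega_R$ reaches the axis, and the classification becomes a rigidity statement. We set $V(w)=\int_0^wf$ and $E(\vec w)=\int_0^\infty\big(\frac12(\pa_tw)^2+\frac12(\pa_rw)^2+r^{-2}V(w)\big)r\,dr$.

\begin{theorem}[Rigidity for $R<0$]\label{th:rigid}
Let $f$ be real analytic, and let $w$ be non-radiative in $\Omega_R$ for one $R<0$. Then $w$ is stationary in each of the following cases.
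\begin{enumerate}
\item \emph{Semilinear equations.} $\nu=\frac N2-1$ with $N\geq3$, and $w$ extends to a solution on $[0,\infty)\times(0,\infty)$ such that $\vec w:[0,\infty)\to\Hc_0$ is continuous and bounded.
\item \emph{Geometric equations.} $\sup_{|t|<|R|}E(\vec w(t))<\infty$, and $f=gg'$ for a real analytic $g$ with
\begin{equation}\label{hypg}
g(0)=0,\qquad|g'|\geq2\ \text{ at every zero of }g,\qquad\int_{-\infty}^0|g|=\int_0^\infty|g|=\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proposition}[Failure at $R=0$]\label{pr:sharp}
Let $f=gg'$ with $g(w)=\frac12(7+3\cos w)\sin w$, which satisfies \eqref{hypg}. There is a non-stationary solution in $\{r>|t|\}$ with $E(\vec w(0))<\infty$ and $\|\vec w(t)\|_{\Hc_{|t|}}\to0$ as $t\to\pm\infty$.
\end{proposition}

\subsection*{Comments}

\emph{The resonance condition.} By Theorem \ref{th:main} (iii), the description of small solutions found in \cite{CDKM} is valid exactly when $f$ is not resonant. This includes \eqref{power} for all $N$, since then $T(a)>2\pi/\nu$. It also includes every $f\in C^{2,1}$, by Proposition \ref{pr:res}. On the other hand, $f(w)=\nu^2w+|w|^{p-1}w$ has $2\pi/\nu-T(a)\approx a^{p-1}$, so it is resonant if $\nu\in\mathbb N$ and $1<p<3$. Thus $C^{2,1}$ cannot be lowered to $C^{2,\alpha}$, $\alpha<1$, in any even dimension.

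\emph{Wave maps.} For \eqref{wm} we have $\rho_\cbf\equiv0$. So there is a single $k$-parameter family of solutions on $\Rb\times(0,\infty)$ whose restrictions are all the non-radiative solutions, for every $R>0$.

\emph{Previous rigidity results.} A solution that is non-radiative outside two light cones $r=|t-t_0|$ and $r=|t-t_1|$ is non-radiative in a time translate of $\Omega_{-|t_1-t_0|/2}$. Theorem \ref{th:rigid} therefore needs two cones, where \cite{DKM23,CDKM6} need all of them. Case (i) covers the whole analytic class of \cite{CDKM}, such as $\pa_t^2u-\Delta u=u^2$ on $\Rb^6$. Case (ii) covers \eqref{ym} and \eqref{wm} with $k\geq2$, and does not assume global existence.

\emph{What is not proved.} The proof of Theorem \ref{th:rigid} uses analyticity and does not apply to \eqref{power} with $N\geq5$. We also do not decide the case $R=0$ for the particular models \eqref{power}--\eqref{ym} with $\nu>1$.

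\subsection*{Method and novelties}

We use $\tau=-\log r$ as the evolution variable, as in Kirchg\"assner's spatial dynamics \cite{Ki}. Absence of radiation yields a $C^1$ bound. In that norm the linear flow has a spectral gap, whatever the parity of the dimension. The spectral argument is modelled on the stability theory of self-similar blow-up \cite{Do}, and the invariant manifold constructions are classical \cite{VI}. Approximating the resonance by a function of $t/r$ is an idea of \cite{DKMM,CDKM}, and the study of self-similar profiles goes back to \cite{KW}. The new point is that exact periodic orbits determine the flow on the centre manifold up to a small relative error.

For Theorem \ref{th:rigid} we continue analytically in the position of the vertex; compare \cite{HR} for time analyticity on invariant sets. Where the continuation ends, at a finite or infinite time, we find a slowly moving soliton of scale $|t|^{m/\nu}$, with $m\neq\nu$ an integer. As in \cite{DKM23}, the contradiction comes from confronting this scale with the soliton dynamics. At infinite time we use the virial identity, as in \cite{JK,JL}. At finite time we show that the acceleration of the soliton creates arbitrarily many further solitons. See \cite{JYZ} for a related non-existence result for blow-up.

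\section{Notation and preliminaries}

\subsection{The sideways Cauchy problem}

Let $v=\sqrt r\,w$ and $\tilde f(w)=f(w)-w/4$. Then \eqref{eq} reads $\pa_r^2v-\pa_t^2v=r^{-3/2}\tilde f(w)$. The functions $P_\pm=\sqrt r(\pa_rv\mp\pa_tv)=r\pa_rw+\frac w2\mp r\pa_tw$ satisfy, for $r<r_1$,
\begin{equation}\label{char}
P_\pm(t,r)=\Big(\frac r{r_1}\Big)^{\frac12}P_\pm\big(t\pm(r_1-r),r_1\big)-\int_r^{r_1}\Big(\frac r{r'}\Big)^{\frac12}\tilde f\Big(w\big(t\pm(r'-r),r'\big)\Big)\frac{dr'}{r'} .
\end{equation}
By d'Alembert's formula, $C^1\times C^0$ data on a segment of $\{r=r_1\}$ generate a unique $C^1$ solution in their domain of determinacy. It continues towards $r=0$ as long as $w$ stays bounded, and for all $r>0$ if $|f(w)|\lesssim|w|$.

Given a \emph{vertex} $t_0$, we set
$$
x(\tau)(\sigma)=(w,-r\pa_rw)(t_0+r\sigma,r),\qquad r=e^{-\tau},\quad|\sigma|\leq1 .
$$
We work in $X=C^1([-1,1])\times C^0([-1,1])$, with $\|x\|=\|x_1\|_\infty+\|\pa_\sigma x_1\|_\infty+\|x_2\|_\infty$. The equation becomes
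\begin{equation}\label{flow}
\begin{gathered}
x'=Lx+\Nc(x),\qquad \Nc(x)=(0,\varphi(x_1)),\quad\varphi(w)=f(w)-\nu^2w,\\
Lx=\big(x_2-\sigma\pa_\sigma x_1,\ \pa_\sigma^2x_1+\nu^2x_1-\sigma\pa_\sigma x_2\big).
\end{gathered}
\end{equation}
It is understood through Duhamel's formula for the strongly continuous linear flow $S(\tau)$, and its solutions are called \emph{orbits}. We also write $|x|_0=|x_1(0)|+|\pa_\sigma x_1(0)|+|x_2(0)|$. Then
\begin{equation}\label{energy}
\|\vec w(t_0)\|_{\Hc_R}^2\approx\int_{-\infty}^{-\log R}|x|_0^2\,d\tau,\qquad\sup_{|t-t_0|\leq R}\|\vec w(t)\|^2_{\Hc_R}\lesssim\int_{-\infty}^{-\log R}\|x\|^2d\tau .
\end{equation}
Hence an orbit that is square integrable at $\tau=-\infty$ is non-radiative in every wedge that it covers. Continuity in $t$ follows by dominated convergence.

\subsection{Gain of regularity for non-radiative solutions}

\begin{lemma}\label{lem:reg}
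Let $w$ be non-radiative in $\Omega_R$, $R>0$.
\begin{enumerate}
\item $w$ is bounded and $C^1$ on $\overline{\Omega_R}$, and tends to $0$ uniformly as $r\to\infty$.
\item A non-radiative solution in $\Omega_R$ that equals $w$ in a smaller wedge equals $w$ in $\Omega_R$.
\item If $\sup|w|$ is small, then $w$ extends to an orbit on $(-\infty,-\log R]$ with vertex $0$, and $\sup_\tau\|x(\tau)\|\lesssim\sup|w|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1}. \emph{Regularity.} Since $|w(t,r)|\leq\|\vec w(t)\|_{\Hc_r}$, the function $w$ is continuous, bounded, and tends to $0$ uniformly. Apply \eqref{char}, which holds for almost every $r$, with $r_1=r+t'$. Divided by $\sqrt r$, the first term on the right has $L^2(dr)$ norm $\lesssim\|\vec w(t\pm t')\|_{\Hc_{R+|t\pm t'|}}$. Letting $t'\to\infty$ gives
\begin{equation}\label{charinf}
P_\pm(t,r)=-\int_r^\infty\Big(\frac r{r'}\Big)^{\frac12}\tilde f\Big(w\big(t\pm(r'-r),r'\big)\Big)\frac{dr'}{r'} .
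\end{equation}
Thus $w\in C^1$ and $|P_\pm|\leq2\sup|\tilde f(w)|$.

\textbf{Step 2}. \emph{A Volterra equation.} In the coordinates $s=t-r$, $s'=t+r$, the formula for $P_+$ reads
$$
\pa_sv=\frac12\int_r^\infty (r')^{-3/2}\tilde f\big(w(s+r',r')\big)\,dr' .
$$
On the strip $\Sigma_R=\{-R\leq s\leq0,\ s'\geq R\}$ we have $s'/2\leq r\leq s'$. Integrating from $s=-R$ gives a Volterra equation for $w$, seen as a function of $s$ with values in the bounded continuous functions of $s'$. If $\tilde f$ is Lipschitz, it is solved by iteration, and the supremum $m(s)$ in $s'$ of the difference of two solutions obeys
$$
m(s)\lesssim m(-R)+\frac1R\int_{-R}^sm .
$$

In (ii) the two solutions are bounded and agree on some $\Omega_{R'}$. By Gronwall's lemma they agree on $\Sigma_{R'}\cap\Omega_R$ and on its reflection in $t=0$, hence for $r\geq R'$. Sideways uniqueness covers the remaining triangle.

For (iii), truncate $\tilde f$ outside $[-1,1]$ and solve in $\Sigma_R$ and in its reflection. The extension is $O(\sup|w|)$, so the truncation is inactive. It solves $4\pa_s\pa_{s'}v=-r^{-3/2}\tilde f(w)$. Integrating this in $s$, and using the formula for $\pa_sv$, we see that both derivatives of $v$ are continuous across $s=-R$ and are $O(r^{-1/2}\sup|w|)$. Together with $\Omega_R$, the two strips cover $\{|t|\leq r,\ r\geq R\}$.
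\end{proof}

\section{Existence of non-radiative solutions}

Fix $\beta>0$ such that $3\beta<\min(\frac12,\nu)$ and no nonzero number $\nu-j$, $j\in\mathbb Z$, lies in $[-3\beta,3\beta]$.

\subsection{The free equation}

\begin{lemma}\label{lem:spec}
For each integer $0\leq j\leq\nu$, the operator $L$ has a polynomial eigenvector $e_j$ with eigenvalue $\nu-j$, whose first component $p_j$ has degree $j$. There are complementary bounded projections $\Pi^u,\Pi^c,\Pi^s$ commuting with $S(\tau)$ such that:
\begin{itemize}
\item $\Pi^uX=\operatorname{Span}(e_j)_{j<\nu}$;
\item $\Pi^cX=\Rb e_\nu$ if $\nu\in\mathbb N$, and $\Pi^c=0$ otherwise;
\item $\|S(\tau)\Pi^s\|\lesssim e^{-2\beta\tau}$ for $\tau\geq0$.
\end{itemize}
In particular $\|S(\tau)\|\lesssim e^{\nu\tau}$.
\end{lemma}

\begin{proof}
Use $(x_1(0),P_+,P_-)\in\Rb\times C^0\times C^0$ as coordinates on $X$, and apply \eqref{char} with $r_1=1$, $r=e^{-1}$. The first term defines an operator of norm at most $e^{-1/2}$. For bounded data $w$ is bounded in $C^1$, so the integral term is compact by the Arzel\`a--Ascoli theorem. The essential spectral radius of $S(1)$ is therefore at most $e^{-1/2}$. Hence the Riesz projection $\Pi$ on the part of the spectrum in $\{|z|\geq e^{-3\beta}\}$ has finite rank, and $\Pi^s=1-\Pi$ satisfies the stated bound.

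Pairs of polynomials of degree at most $n$ form a finite-dimensional space that is invariant under $L$, hence under $S(\tau)$ and $\Pi$. Polynomials are dense in $X$, so the range of $\Pi$ consists of polynomials. On polynomials $L$ is block triangular, with diagonal blocks
\begin{equation}\label{block}
\begin{pmatrix}-j&1\\ \nu^2&-j\end{pmatrix},\qquad j=0,1,2,\dots
\end{equation}
The eigenvalues are $\pm\nu-j$. Those not smaller than $-3\beta$ are the $\nu-j$ with $j\leq\nu$, and they are simple.
\end{proof}

The orbits $e^{(\nu-j)\tau}e_j$ are the waves \eqref{free}. We normalise $e_0=(1,\nu)$. If $\nu\in\mathbb N$ we take $e_\nu=(p_\nu,\sigma p_\nu')$, where $p_\nu(\cos\theta)=\cos\nu\theta$, and write $\Pi^cx=\Lambda(x)e_\nu$. The row $(\nu,1)$ annihilates the block \eqref{block} with $j=\nu$. So on polynomials of degree at most $\nu$, $\Lambda(x)$ is proportional to the coefficient of $\sigma^\nu$ in $\nu x_1+x_2$. This gives
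\begin{equation}\label{Lambda}
\Lambda(0,p_\nu)=\frac1{2\nu}.
\end{equation}

\subsection{The inhomogeneous equation}

We need four choices of an interval $J$, a weight $\omega$ and a projection $\Pi$:
$$
\begin{array}{c|cccc}
&(u)&(s)&(c)&(\pm)\\ \hline
J&(-\infty,0]&[0,\infty)&\Rb&\Rb\\
\omega&e^{\beta\tau}&e^{-\beta\tau}&e^{\beta|\tau|}&e^{\pm\beta\tau}\\
\Pi&\Pi^u&\Pi^s&\Pi^c&0
\end{array}
$$
For continuous $x:J\to X$ let $\|x\|_\omega=\sup_J\|x\|/\omega$.

\begin{lemma}\label{lem:LP}
In each case, if $\|F\|_\omega<\infty$ and $\xi\in\Pi X$, then $x'=Lx+F$ has a unique solution with $\|x\|_\omega<\infty$ and $\Pi x(0)=\xi$. It satisfies $\|x-S(\cdot)\xi\|_\omega\lesssim\|F\|_\omega$.
\end{lemma}

\begin{proof}
Write Duhamel's formula for $\Pi x$ starting from $0$. For the other components, the bound on $x$ forces the starting point. It is $+\infty$ for $\Pi^ux$ and $-\infty$ for $\Pi^sx$. For $\Pi^cx$ it is the end of $J$ at which $\omega\to0$. The integrals are $O(\omega\|F\|_\omega)$ by Lemma \ref{lem:spec}.
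\end{proof}

\subsection{Construction of nonlinear solutions}\label{sub:constr}

Replace $\varphi$ by the continuous function that equals $\varphi$ on $[-\delta,\delta]$ and is constant on each side. Its Lipschitz constant $\eta$ tends to $0$ with $\delta$, and we fix $\delta$ small. We call the resulting equation \emph{truncated}. Lemma \ref{lem:LP} and the contraction principle apply to it for data of any size.

Case $(c)$ gives, for $c\in\Rb$, a unique truncated orbit $\bar x_c=O(e^{\beta|\tau|})$ on $\Rb$ with $\Lambda(\bar x_c(0))=c$. It is Lipschitz in $c$, and by uniqueness $\bar x_c(\tau)=\bar x_{c(\tau)}(0)$, where $c(0)=c$ and
\begin{equation}\label{centre}
c'=\Gamma(c):=\Lambda\big(\Nc(\bar x_c(0))\big),\qquad\operatorname{Lip}\Gamma\lesssim\eta,\qquad\|\bar x_c(0)-ce_\nu\|\lesssim\eta|c| .
\end{equation}
If $\nu\notin\mathbb N$, the only truncated orbit with this growth is $\bar x_0=0$, and we allow only $c=0$. Let
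$$
\mathcal C=\{c:\ c(\cdot)\in L^2(-\infty,0)\}.
$$

Case $(u)$, applied to the difference with $\bar x_c$, gives for $\xi\in\Pi^uX$ a unique truncated orbit $x_{c,\xi}$ on $(-\infty,0]$ with $x_{c,\xi}-\bar x_c=O(e^{\beta\tau})$ and $\Pi^u(x_{c,\xi}-\bar x_c)(0)=\xi$. It satisfies
\begin{equation}\label{unst}
\|x_{c,\xi}(\tau)\|\lesssim|c(\tau)|+|\xi|e^{\beta\tau},\qquad\|x_{0,\xi}(\tau)-x_{0,\xi'}(\tau)-S(\tau)(\xi-\xi')\|\lesssim\eta|\xi-\xi'|e^{\beta\tau}.
\end{equation}
It depends continuously on $(c,\xi)$, as one sees by comparing two fixed points in the weaker weight $e^{\beta\tau/2}$. If $c\in\mathcal C$, then $c(\tau)\to0$ monotonically as $\tau\to-\infty$. So $x_{c,\xi}$ solves the true equation for $\tau\ll0$, and by \eqref{energy} it is non-radiative in $\Omega_R$ for large $R$.

\begin{remark}
If $|\varphi(w)|\lesssim|w|^{1+\theta}$ near $0$, then inserting \eqref{unst} finitely many times in Duhamel's formula gives $\|x_{0,\xi}(\tau)-S(\tau)\xi\|\lesssim|\xi|^{1+\theta}e^{(\nu-d+1)\tau}$ for small $\xi$. This is a pointwise form of the estimates in the main theorem of \cite{CDKM}.
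\end{remark}

\section{The nonlinear resonance in even dimensions}

\begin{proposition}\label{pr:res}
Let $\nu\in\mathbb N$. If $f$ is resonant, then $\mathcal C$ is an open interval containing $0$. Otherwise $\mathcal C=\{0\}$. If $f\in C^{2,1}$, then $f$ is not resonant, and no nonzero solution of $c'=\Gamma(c)$ is square integrable on a half-line.
\end{proposition}

\begin{proof}
\textbf{Step 1}. \emph{Approximate self-similar solutions.} For small $a\neq0$ let $b(a)=(\nu T(a)/2\pi)^2$ and $f_a(y)=f(ay)/a$, and let $y_a$ solve
$$
y''+b(a)f_a(y)=0,\qquad y(0)=1,\quad y'(0)=0 .
$$
This function is even and $2\pi/\nu$-periodic, so $y_a'(\pi)=0$. As $a\to0$ we have $f_a(y)\to\nu^2y$ in $C^1_{loc}$ and $a\pa_af_a\to0$ in $C^0_{loc}$. Since $T(a)$ is the period for $y''+f_a(y)=0$ with the same data, the variational equation and the implicit function theorem give $b(a)\to1$ and $ab'(a)\to0$. In turn, $y_a\to\cos\nu\theta$ and $a\pa_ay_a\to0$ in $C^2([0,\pi])$.

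The substitution $\sigma=\cos\theta$ maps $\{y\in C^2([0,\pi]):y'(0)=y'(\pi)=0\}$ boundedly into $C^1([-1,1])$. Put $W_a(\cos\theta)=ay_a(\theta)$, $x^a=(W_a,\sigma W_a')$ and $c_a=\Lambda(x^a)$. Then $x^a/a\to e_\nu$ and $\pa_ax^a\to e_\nu$ in $X$. In particular $a\mapsto c_a$ is a $C^1$ change of variable near $0$, with derivative $1$ at $0$.

We have $(1-\sigma^2)W_a''-\sigma W_a'+b(a)f(W_a)=0$. This says that $W_a(t/r)$ solves \eqref{eq} with $b(a)f$ in place of $f$. Thus $x^a$ is a constant solution of $x'=Lx+\Nc(x)+F_a$, where
$$
F_a=(b(a)-1)\big(0,f(W_a)\big)=\nu^2a\,(b(a)-1)\big((0,p_\nu)+o(1)\big).
$$

\textbf{Step 2}. \emph{The reduced vector field.} Case $(c)$ of Lemma \ref{lem:LP}, applied to $\bar x_{c_a}-x^a$, gives $\|\bar x_{c_a}(0)-x^a\|\lesssim\|F_a\|$. Since $\Lambda\circ S(\tau)=\Lambda$, we also have $\Lambda(\Nc(x^a)+F_a)=0$. By \eqref{Lambda}, for small $a$,
\begin{equation}\label{Gamma}
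\Gamma(c_a)=-\Lambda(F_a)+O(\eta\|F_a\|)=\frac\nu2\,a\,(1-b(a))\big(1+O(\eta)+o(1)\big).
\end{equation}

\textbf{Step 3}. \emph{End of the proof.} The scalar equation $c'=\Gamma(c)$ has a positive solution in $L^2(-\infty,0)$ if and only if $\Gamma>0$ on some $(0,c_0]$ and $\int_0^{c_0}c^2\,dc/\Gamma(c)<\infty$. By \eqref{Gamma}, this means that $f$ is resonant. The criterion for negative solutions is the same. Indeed $T(a)=T(\tilde a)$, where $\tilde a$ is the other turning point, and $d\tilde a/da=f(a)/f(\tilde a)\to-1$. In the resonant case, $\mathcal C$ is the largest open interval around $0$ containing no other zero of $\Gamma$.

If $f$ is a quadratic polynomial, then $T$ is analytic at $0$, and $T(a)=T(\tilde a)$ forces $T'(0)=0$. If $f\in C^{2,1}$, then $f_a$ differs by $O(a^2)$ from the function associated with its quadratic Taylor polynomial. So $T(a)=2\pi/\nu+O(a^2)$ and $|\Gamma(c)|\lesssim|c|^3$. A nonzero solution then satisfies $c(\tau)^2\gtrsim(1+|\tau|)^{-1}$.
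\end{proof}

\section{Uniqueness and maximal solutions}

\begin{lemma}\label{lem:phase}
Let $x$ be a bounded truncated orbit on $J=(-\infty,0]$ or $J=[0,\infty)$, with $|x|_0\in L^2(J)$. There is a unique $c$ such that $x-\bar x_c=O(e^{-\beta|\tau|})$ on $J$. Moreover $c(\cdot)\in L^2(J)$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, supported in $J$, and equal to $1$ for $\tau\in J$, $|\tau|\geq1$. The equation
$$
y'=Ly+\Nc(\chi x+y)-\chi\Nc(x)-\chi'x
$$
has a compactly supported source when $y=0$. Solve it by contraction in case $(\pm)$ of Lemma \ref{lem:LP}, with the weight that decays along $J$. Then $\chi x+y$ is a truncated orbit on $\Rb$ of size $O(e^{\beta|\tau|})$, so it is some $\bar x_c$. Two solutions of $c'=\Gamma(c)$ cannot approach each other faster than $e^{-C\eta|\tau|}$, which gives uniqueness. Finally $|e_\nu|_0>0$, so $|c(\tau)|\lesssim|\bar x_c(\tau)|_0$ by \eqref{centre}.
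\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\textbf{Step 1}. \emph{The family.} By Proposition \ref{pr:res} we may identify $\mathcal C\times\Pi^uX$ with $\Rb^D$. For $\cbf=(c,\xi)$, consider all non-radiative solutions in wedges that agree, in some smaller wedge, with the solution given by $x_{c,\xi}$. Two wedges always intersect in a wedge, so these solutions are compatible by Lemma \ref{lem:reg} (ii). Let $U_\cbf$ be their union. Its domain is a union of wedges, so it has the form $\{r>\rho_\cbf(t)\}$ with $\rho_\cbf$ $1$-Lipschitz. Solutions of $c'=\Gamma(c)$ are ordered, so \eqref{unst} gives a common $L^2$ majorant on compact sets of parameters. Continuity follows from \eqref{energy}.

\textbf{Step 2}. \emph{Uniqueness.} A non-radiative solution in a wedge is small on $\Omega_R$ for large $R$. By Lemma \ref{lem:reg} (iii) it gives a small orbit for $\tau\ll0$, which we continue up to $\tau=0$ by the truncated equation. By \eqref{energy} and Lemma \ref{lem:phase}, this orbit is $x_{c,\xi}$ for a unique $(c,\xi)\in\mathcal C\times\Pi^uX$. If two such orbits agree on a wedge, then by Lemma \ref{lem:reg} (ii) they agree for $\tau\ll0$, hence for $\tau\leq0$. This proves (ii).

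The same argument applies at any vertex $t_0$. It gives an orbit that is square integrable at $-\infty$, which we now continue by the true equation to a maximal interval $(-\infty,\tau_*)$. This orbit is non-radiative in each wedge that it covers. Therefore
\begin{equation}\label{max}
\rho_\cbf(t_0)\leq e^{-\tau_*},\quad\text{and the orbit with vertex $t_0$ equals $U_\cbf$ on }\{r>\max(|t-t_0|,e^{-\tau_*})\}.
\end{equation}
If $|f(w)|\lesssim|w|$, then $\tau_*=\infty$. This completes (i).

\textbf{Step 3}. \emph{Small solutions.} By scaling let $R=1$. Let $w$ be non-radiative in $\Omega_1$ with small data. As long as $w$ is small, the energy in $r>1+|t|$ is comparable to $\|\vec w(t)\|^2_{\Hc_{1+|t|}}$ and does not increase with $|t|$. By continuity, $\sup|w|\lesssim\|\vec w(0)\|_{\Hc_1}$. If $f$ is not resonant, Lemmas \ref{lem:reg} and \ref{lem:phase} show that $w$ is given by $x_{0,\xi}$ with $\xi$ small. Conversely, for small $\xi$ this orbit solves the true equation on $(-\infty,0]$. By \eqref{energy} and \eqref{unst}, the map from $\xi$ to the data is a linear isomorphism onto $\mathcal P_1$ plus an $O(\eta)$-Lipschitz map. Its image is therefore a Lipschitz graph over $\mathcal P_1$.

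If $f$ is resonant, then $x_{c,\xi}$ solves the true equation on $(-\infty,0]$ for all small $(c,\xi)\in\Rb^{d+1}$, and the data depend continuously and injectively on $(c,\xi)$.
\end{proof}

\section{Slowly moving solitons for analytic nonlinearities}

From now on $f$ is real analytic, so it is not resonant. We fix $U=U_\cbf$ and $\rho=\rho_\cbf$, and denote by $x(\tau;t_0)$ the orbit of $U$ with vertex $t_0$.

\subsection{Moving the vertex}\label{sub:an}

Consider the space defined like $X$, with $[-1,1]$ replaced by the disc $\{|\sigma|\leq2\}$ and with functions holomorphic in its interior. If $|t|\leq2r$ and $r'\geq r$, then $|t\pm(r'-r)|\leq2r'$. So \eqref{char} makes sense in this space. Polynomials are dense in it, and the proofs of Lemmas \ref{lem:spec} and \ref{lem:LP} apply unchanged. The projections commute with restriction to $[-1,1]$, because they do so on polynomials. For small $\xi$, the contraction of case $(u)$ in a small ball of this space therefore produces $x_{0,\xi}$, analytically in $\xi$. Rescaling, we obtain for large $r$:
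\begin{equation}\label{an}
U(\cdot,r)\text{ and }\pa_rU(\cdot,r)\text{ are holomorphic in }|t|<2r,\qquad|U|+r|\nabla_{t,r}U|\lesssim r^{-\beta}.
\end{equation}
The flow of \eqref{flow} is analytic on $X$. Hence $t_0\mapsto x(\tau;t_0)\in X$ is analytic wherever it is defined.

We call $\ell$ a \emph{vacuum} if $V(\ell)=f(\ell)=0<f'(\ell)$. The previous sections apply to $U-\ell$, with $\nu=\sqrt{f'(\ell)}$ and a corresponding $\beta$. We call a time $t_0$ \emph{regular} if there is a vacuum $\ell$ such that, uniformly for $t$ near $t_0$,
\begin{equation}\label{regular}
\rho(t)=0,\qquad|U-\ell|+r|\pa_rU|+|\pa_tU|\lesssim r^\beta\quad\text{for }r\leq1 .
\end{equation}

\begin{lemma}\label{lem:vertex}
Suppose that $U$ is defined and bounded in $\{r>|t-t_0|\}$ and tends there to a vacuum $\ell$ as $r\to0$. Suppose that $(U-\ell,\pa_tU)(t_0)$ has finite $\Hc_0$ norm on $(0,1)$. Then $x(\cdot;t_0)$ is global, and
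\begin{equation}\label{vertex}
x(\tau;t_0)-(\ell,0)=O(e^{-\beta\tau})\quad\text{as }\tau\to+\infty .
\end{equation}
\end{lemma}

\begin{proof}
The orbit is global by \eqref{max} and the continuation criterion. Formula \eqref{char} for $U-\ell$ shows that it tends to $(\ell,0)$ in $X$. Lemma \ref{lem:phase} applies on a right half-line, and $c=0$ by Proposition \ref{pr:res}.
\end{proof}

We study the two ends $\tau\to\iota\infty$, $\iota=\pm1$, together, at the vertex $0$. For $\iota=-1$ there is no assumption. For $\iota=1$ we assume \eqref{vertex}, translate $\ell$ to $0$, and let $\nu=\sqrt{f'(\ell)}$.

\begin{proposition}\label{pr:alt}
One of the following holds.
\begin{itemize}
\item[(A)] $U$ is stationary (if $\iota=-1$), or the time $0$ is regular (if $\iota=1$).
\item[(B)] There are an integer $m\geq1$ with $\iota(m-\nu)>0$ and a number $\alpha\neq0$ such that
$$
\frac{r^\nu}{m!}\,\pa_t^mU(0,r)\to\alpha\quad\text{as }r^\iota\to0 .
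$$
Moreover, let $\gamma=\nu/m$. For each $\eta_0>0$ there is $\delta_0>0$ such that, for all sufficiently small $r^\iota$, the functions $U(\cdot,r)$ and $r\pa_rU(\cdot,r)$ are holomorphic and bounded by $\eta_0$ on $|t|<\delta_0r^\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $J$ be the half-line from $\tau_0$ to $\iota\infty$, with $\iota\tau_0$ large. For $z:J\to X$ put
$$
\kappa(z)=\limsup_{\tau\to\iota\infty}|\tau|^{-1}\log\|z(\tau)\| .
$$

\textbf{Step 1}. \emph{Taylor coefficients.} Write $x(\tau;\zeta)=\sum z_n(\tau)\zeta^n$. Let $u_n$ be the first component of $z_n$, and let $\kappa_n=\kappa(z_n)$. Then $\kappa_0\leq-\beta$. Since $\pa_\sigma=r\pa_\zeta$,
\begin{equation}\label{shift}
(n+1)u_{n+1}=e^{\iota|\tau|}\pa_\sigma u_n .
\end{equation}
For $n\geq1$, let $\kappa_n^*$ be the maximum of $\kappa_{n_1}+\dots+\kappa_{n_l}$ over the decompositions of $n$ into $l\geq2$ positive integers, with $\kappa_1^*=-\infty$. Expanding \eqref{flow} gives
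$$
z_n'=Lz_n+F_n,\qquad\kappa(F_n)\leq\max(\kappa_n-\beta,\kappa_n^*).
$$
If $\iota=1$, then $\kappa_n<\infty$ by Gronwall's lemma. If $\iota=-1$, then $\kappa_n\leq-n-\beta$ by \eqref{an}.

Integrate the equation along each $e_j$ and on $\Pi^sX$. This writes $z_n$ as a combination of the modes $e^{(\nu-j)\tau}e_j$ plus a remainder. The remainder has exponent at most $\kappa(F_n)$ if $\iota=-1$, and at most $\max(\kappa(F_n),-2\beta)$ if $\iota=1$. Suppose that $\kappa_n>\kappa_n^*$, and also $\kappa_n>-2\beta$ if $\iota=1$. Then for some $j\leq\nu$ and $\alpha\neq0$,
\begin{equation}\label{mode}
z_n=e^{(\nu-j)\tau}\big(\alpha e_j+o(1)\big),\qquad\kappa_n=\iota(\nu-j).
\end{equation}
Since $p_j$ has degree $j$, \eqref{shift} and \eqref{mode} imply
\begin{equation}\label{ladder}
\kappa_n\leq\kappa_{n-1}+\iota,\qquad\text{and}\qquad\kappa_{n+1}\geq\kappa_n+\iota\ \text{ if }j\geq1 .
\end{equation}

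\textbf{Step 2}. \emph{Alternative} (A). Suppose $\iota=-1$ and $\kappa_1=-\infty$. Solutions of the linearised equation grow at most at a fixed exponential rate, so $z_1=0$. Then $U$ is stationary in a wedge, hence everywhere by Lemma \ref{lem:reg} (ii).

Suppose $\iota=1$ and $\kappa_n\leq-2\beta$ for all $n\geq1$. For small $\zeta$, case $(s)$ of Lemma \ref{lem:LP} gives a small orbit $\tilde x(\cdot;\zeta)=O(e^{-\beta\tau})$ on $J$ with $\Pi^s\tilde x(\tau_0;\zeta)=\Pi^sx(\tau_0;\zeta)$. It is analytic in $\zeta$ in the weighted norm, and $\tilde x(\cdot;0)=z_0$. If its Taylor coefficients equal $z_i$ for $i<n$, then the difference $z$ at order $n$ satisfies
$$
z'=Lz+\Nc'(z_0)z,\qquad\Pi^sz(\tau_0)=0,\qquad z=O(e^{-\beta\tau}).
$$
So $z=0$ by Lemma \ref{lem:LP}. Thus $\tilde x=x$, and the bounds on $\tilde x$ and $\pa_\zeta\tilde x$ give \eqref{regular}.

\textbf{Step 3}. \emph{The dominant coefficient.} In the remaining cases let $p=\sup_{n\geq1}\kappa_n/n$. Note that $\kappa_n^*/n\leq\max_{1\leq i<n}\kappa_i/i$.

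If $\iota=-1$, then $p>-\infty$. For $n\geq\nu$ we have $\kappa_n<-\nu$, which excludes \eqref{mode}, so $\kappa_n\leq\kappa_n^*$. Hence the supremum is attained.

If $\iota=1$, then \eqref{mode} holds for the first $n\geq1$ with $\kappa_n>-2\beta$. Either $j<\nu$ and $\kappa_n>0$, or $j=\nu\geq1$ and $\kappa_{n+1}\geq1$. So $p>0$. Since $\kappa_n\leq\max(\nu,\kappa_n^*)$ for all $n$, the supremum is again attained.

Let $m$ be the first index at which it is attained. Then $\kappa_m=pm>\kappa_m^*$, so \eqref{mode} holds for $n=m$. Since $\kappa_{m-1}<p(m-1)$, the first inequality in \eqref{ladder} gives $p<\iota$. If $j\geq1$, the second gives $\kappa_{m+1}>p(m+1)$, which is impossible. Therefore $j=0$ and $\iota p=\nu/m=\gamma$. The inequality $p<\iota$ means $\iota(m-\nu)>0$, and \eqref{mode} gives the limit in (B).

\textbf{Step 4}. \emph{Summation.} Let $\hat z_n=\sup_Je^{-\gamma n\tau}\|z_n\|$. It is finite for $n\leq m$. For $n>m$ we have $\gamma n\geq\nu+\gamma$. Use Duhamel's formula and $\|S(\tau)\|\lesssim e^{\nu\tau}$, starting from $\tau_0$ if $\iota=1$ and from $-\infty$ if $\iota=-1$. By induction $\hat z_n$ is finite and
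$$
\hat z_n\leq Ce^{-\gamma n\tau_0}\|z_n(\tau_0)\|+C\sup_Je^{-\gamma n\tau}\|F_n\|,
$$
with $C$ independent of $n$ and $\tau_0$. Let $Z_M(\delta_0)=\sum_{n\leq M}\hat z_n\delta_0^n$. The Taylor series of $\varphi$ starts at order two. So, as long as $Z_M(\delta_0)$ is small,
$$
Z_M(\delta_0)\leq Z_m(\delta_0)+C\sum_{n>m}\|z_n(\tau_0)\|(\delta_0e^{-\gamma\tau_0})^n+C'Z_M(\delta_0)^2 .
$$
Choose $\tau_0$ so that $\hat z_0$ is small, and then take $\delta_0$ small. By continuity in $\delta_0$, we get $Z_M(\delta_0)\leq\eta_0$ for all $M$. The Taylor series thus converges for $|\zeta|<\delta_0r^\gamma$, with norm at most $\eta_0$. It solves \eqref{flow}, and it equals $x(\tau;\zeta)$ at $\tau=\tau_0$ if $\iota=1$ and for $\tau\ll0$ if $\iota=-1$. So it equals $x(\tau;\zeta)$ throughout.
\end{proof}

\subsection{The limiting profile}

Assume (B), and assume $\nu\geq2$ if $\iota=1$. In both cases $\nu>1$ and $\nu>2-2\gamma$. Near $0$ write $V=g^2/2$ with $g$ analytic and $g'(0)=\nu$. For $\lambda^\iota\to0$ set
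$$
U_\lambda(s,\tau)=U(\lambda^\gamma s,\lambda e^{-\tau}),\qquad\ep=\lambda^{1-\gamma}\to0,\qquad H_\lambda=\tfrac12(\pa_\tau U_\lambda)^2-V(U_\lambda).
$$
Then
\begin{equation}\label{slow}
\pa_\tau^2U_\lambda=f(U_\lambda)+\ep^2e^{-2\tau}\pa_s^2U_\lambda,\qquad\pa_\tau H_\lambda=\ep^2e^{-2\tau}\pa_s^2U_\lambda\,\pa_\tau U_\lambda .
\end{equation}
Let $Q$ be the local biholomorphism with $Q(0)=0$, $Q'(0)=1$ and $\nu zQ'(z)=g(Q(z))$. Let $q$ be the maximal solution of $q''=f(q)$ that equals $Q(e^{\nu\tau})$ for $\tau\ll0$. Fix a small real $s_0\neq0$, of either sign. Replacing $U$ by $-U$ and $f$ by $-f(-\,\cdot)$ if necessary, assume $\alpha s_0^m>0$. For $s$ near $s_0$ define
$$
\mu(s)=(\alpha s^m)^{1/\nu},\qquad U_\infty(s,\tau)=q\big(\tau+\log\mu(s)\big),\qquad h(s,\tau)=\int_{-\infty}^\tau e^{-2\tau'}\pa_s^2U_\infty\,\pa_\tau U_\infty\,d\tau' .
$$

\begin{lemma}\label{lem:profile}
Let $\tau_1>0$. Let $O$ be an open subset of a fixed small complex neighbourhood of $s_0$, such that $U_\infty(s,\cdot)$ exists up to $\tau_1$ and stays in the domain of holomorphy of $f$ for $s\in O$. Then, locally uniformly on $O\times[0,\tau_1]$,
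$$
\big(U_\lambda,\ \pa_\tau U_\lambda,\ \ep^{-2}H_\lambda\big)\to\big(U_\infty,\ \pa_\tau U_\infty,\ h\big).
$$
If $q$ is bounded, then uniformly for complex $s$ near $s_0$ and $\tau\geq0$,
\begin{equation}\label{accel}
h(s,\tau)=C_q\,\mu(s)\mu''(s)+O(e^{-2\tau}),\qquad C_q=\int_\Rb e^{-2\tau}q'(\tau)^2d\tau\in(0,\infty).
\end{equation}
Moreover $\mu\mu''$ has the sign of $\iota$ at $s_0$.
\end{lemma}

\begin{proof}
\textbf{Step 1}. \emph{The Bogomolny defect.} Take $\eta_0$ in (B) so small that $\operatorname{Re}g'\geq\nu'>\max(0,2-2\gamma)$ on $\{|w|\leq\eta_0\}$. The function $y=\pa_\tau U_\lambda-g(U_\lambda)$ is bounded and solves
$$
\pa_\tau y=-g'(U_\lambda)y+\ep^2e^{-2\tau}\pa_s^2U_\lambda .
$$
Integrate from $\tau_\lambda$, where $\tau_\lambda=-\infty$ if $\iota=-1$, and $\tau_\lambda=\log(\lambda/r_0)$ with $r_0$ small and fixed if $\iota=1$. For $|s|<\delta_0/2$ we get
\begin{equation}\label{defect}
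\ep^{-2}y(s,0)=\int_{\tau_\lambda}^0\exp\Big(-\int_\tau^0g'(U_\lambda)\Big)e^{-2\tau}\pa_s^2U_\lambda\,d\tau+o(1).
\end{equation}
Indeed the boundary term is $0$ if $\iota=-1$ and $O(\lambda^{\nu'-2+2\gamma})$ if $\iota=1$. By Cauchy's estimate $|\pa_s^2U_\lambda|\lesssim e^{2\gamma\tau}$, so the integrand is $O(e^{(\nu'-2+2\gamma)\tau})$. Hence $y(s,0)=O(\ep^2)$. Replacing $\lambda$ by $\lambda e^{-\tau}$, we see that $y\to0$ locally uniformly on $\{|s|<\frac12\delta_0e^{-\gamma\tau},\ \tau\in\Rb\}$.

\textbf{Step 2}. \emph{Identification of the limit.} On that set $(U_\lambda)$ is precompact, and any limit solves $\pa_\tau U=g(U)$. So it has the form $Q(A(s)e^{\nu\tau})$ with $A$ entire. The bound by $\eta_0$ gives $|A(s)|\lesssim|s|^{\nu/\gamma}=|s|^m$. By Liouville's theorem and (B), $A(s)=\alpha s^m$. Thus $U_\lambda\to U_\infty$.

Now $H_\lambda=y\,(g(U_\lambda)+y/2)$ and $\exp(-\int_\tau^0g'(U_\infty))=g(U_\infty(s,\tau))/g(U_\infty(s,0))$. Dominated convergence in \eqref{defect} gives $\ep^{-2}H_\lambda(s,0)\to h(s,0)$.

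\textbf{Step 3}. \emph{Propagation.} Up to a shift in $\tau$, the orbit with vertex $\lambda^\gamma s$ is
\begin{equation}\label{state}
\sigma\mapsto(U_\lambda,\pa_\tau U_\lambda)(s+\ep e^{-\tau}\sigma,\tau).
\end{equation}
At $\tau=0$ it converges in the complexification of $X$ to the constant $(U_\infty,\pa_\tau U_\infty)(s,0)$. Holomorphic dependence on the data in \eqref{flow} gives convergence up to $\tau_1$. The convergence of $\ep^{-2}H_\lambda$ follows from \eqref{slow} and Cauchy's estimates.

If $q$ is bounded, it is global and extends boundedly to a strip around $\Rb$. The integral $C_q$ is finite since $\nu>1$. With $l=\log\mu$ we have $\pa_s^2U_\infty=l''q'+(l')^2q''$, and $\int e^{-2\tau}q'q''=C_q$. Hence $h(s,\infty)=C_q\mu^2(l''+(l')^2)=C_q\mu\mu''$. At $s_0$, this has the sign of $m/\nu-1$.
\end{proof}

\section{Rigidity of non-radiative solutions}

\subsection{Large times}

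\begin{proposition}\label{pr:infinite}
Suppose that all times $t\geq T$ are regular, and that $\sup_r|U(t,r)|$ and $\int_0^\infty(\pa_rU)^2r\,dr$ are bounded for $t\geq T$. Then $U$ is stationary.
\end{proposition}

\begin{proof}
Otherwise (B) holds with $\iota=-1$. Take $s_0>0$. By Lemma \ref{lem:profile}, $q$ is bounded. By \eqref{slow}, the function $K=\ep^{-2}H_\lambda+\frac12e^{-2\tau}(\pa_sU_\lambda)^2$ satisfies the virial identity
$$
\pa_\tau K=e^{-2\tau}\big(\pa_s(\pa_sU_\lambda\,\pa_\tau U_\lambda)-(\pa_sU_\lambda)^2\big).
$$
For fixed large $\lambda$, \eqref{regular} shows that $K\to0$ as $\tau\to\infty$. Let $\chi\neq0$ be a real test function supported near $s_0$. Then
\begin{align*}
-\int\chi^2K(s,\tau_1)\,ds&=\int_{\tau_1}^\infty\!\!\int e^{-2\tau}\big(-2\chi\chi'\pa_sU_\lambda\,\pa_\tau U_\lambda-\chi^2(\pa_sU_\lambda)^2\big)\,ds\,d\tau\\
&\leq\int_{\tau_1}^\infty\!\!\int e^{-2\tau}(\chi')^2(\pa_\tau U_\lambda)^2\,ds\,d\tau\lesssim e^{-2\tau_1},
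\end{align*}
uniformly in $\lambda$, because $\int(\pa_\tau U_\lambda)^2d\tau=\int(\pa_rU)^2r\,dr$. Let $\lambda\to\infty$ and then $\tau_1\to\infty$. By \eqref{accel} we obtain $\int\chi^2\mu\mu''\geq0$. But $\mu\mu''<0$ near $s_0$.
\end{proof}

\subsection{Finite times}

\begin{proposition}\label{pr:finite}
Let $f=gg'$ with \eqref{hypg}, and suppose that \textup{(B)} holds with $\iota=1$. Then $U$ is unbounded near $(t,r)=(0,0)$, both for $t>0$ and for $t<0$.
\end{proposition}

\begin{proof}
We choose the sign of $g$ so that $g'(0)=\nu$; then $q'=g(q)$. It suffices to show, for every large $M$, that $U_\lambda(s_0,\tau)\geq M-1$ for some $\tau\geq0$ when $\lambda$ is small. If $g$ has no positive zero, then $q$ is unbounded and this follows from Lemma \ref{lem:profile}. Otherwise $q$ increases to the first positive zero $\ell'$. Fix $M>\ell'$, and put $h_0=C_q\mu\mu''(s_0)>0$ and $H_0=\ep^2h_0$. Implicit constants below may depend on $M$, but not on $\lambda$ or on the large number $\tau_1$ chosen in Step 2.

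\textbf{Step 1}. \emph{A reference orbit.} Let $W$ solve
$$
W'=\big(2H_0+g(W)^2\big)^{1/2},\qquad W(\tau_1)=U_\infty(s_0,\tau_1),
$$
and define $\tau_2$ by $W(\tau_2)=M$. Since the zeros of $g$ are simple,
\begin{equation}\label{W}
\tau_2-\tau_1\leq\int_0^M\frac{dw}{(2H_0+g^2)^{1/2}}\lesssim|\log\ep|,\qquad\int_{\tau_1}^{\tau_2}\frac{H_0\,d\tau}{(W')^2}\leq\int_0^M\frac{H_0\,dw}{(2H_0+g^2)^{3/2}}\lesssim1 .
\end{equation}
As $W''=f(W)$, the function $W$ extends holomorphically to a neighbourhood of $[\tau_1,\tau_2]$ of fixed width. As $W'''=f'(W)W'$, and $|W''|\lesssim W'$ at real points, we have $W'(\tau+\theta)=W'(\tau)(1+O(|\theta|))$ for small complex $\theta$.

We claim the following for a small $\eta_1>0$. Let $Y$ be a complex $C^1$ function on $[\tau_1,\tau']\subset[\tau_1,\tau_2]$ such that
\begin{equation}\label{claim}
\big|\tfrac12(Y')^2-V(Y)-H_0\big|\leq\eta_1H_0,\qquad Y(\tau_1)=W(\tau_1+\theta_1),\quad|\theta_1|\leq\eta_1,\quad\operatorname{Re}Y'(\tau_1)>0 .
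\end{equation}
Then $|Y-W|\lesssim\eta_1$ and $|Y'|\lesssim1$.

Indeed, write $Y=W(\tau+\theta(\tau))$ for as long as $\theta$ is small. Then
$$
\big|W'(\tau+\theta)^2\big((1+\theta')^2-1\big)\big|\leq2\eta_1H_0 .
$$
Since $W'(\tau)^2\geq2H_0$, the number $1+\theta'$ stays near $1$ or near $-1$, and the condition at $\tau_1$ selects $1$. Hence $|\theta'|\lesssim\eta_1H_0/W'(\tau)^2$. By \eqref{W}, $|\theta|\lesssim\eta_1$ throughout, which proves the claim.

\textbf{Step 2}. \emph{Choice of the parameters.} Fix a compact convex complex neighbourhood of $[0,M]$ on which $g$ is holomorphic. Take $\eta_1$ so small that any such $Y$ stays well inside it and $|Y-W|\leq1$. While their first components take values in this neighbourhood, two orbits separate at most like $Ce^{C_1\tau}$. By \eqref{W} we can subdivide $[\tau_1,\tau_2]$ by points $\tau_1=\tau^0<\dots<\tau^n=\tau_2$ with gaps at most $|\log\ep|/(2C_1)$, where $n$ is independent of $\lambda$ and $\tau_1$.

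Choose $\delta_1>0$ so small that Lemma \ref{lem:profile} applies on $|s-s_0|<3\delta_1$ for every $\tau_1$, and that on this disc
$$
|\log\mu(s)-\log\mu(s_0)|\leq\eta_1/2,\qquad|C_q\mu\mu''(s)-h_0|\leq\eta_1h_0/4 .
$$
Let $B_j=\{|s-s_0|<(2-j/n)\delta_1\}$. Take $\tau_1$ large and then $\lambda$ small. By Lemma \ref{lem:profile}, for $s\in B_0$ the function $Y=U_\lambda(s,\cdot)$ satisfies the conditions at $\tau_1$ in \eqref{claim}, and
\begin{equation}\label{start}
|H_\lambda(s,\tau_1)-H_0|\leq\eta_1H_0/2 .
\end{equation}

\textbf{Step 3}. \emph{Induction.} We show that $U_\lambda$ is defined and holomorphic in $s$ on $B_j\times[\tau_1,\tau^j]$, with $|H_\lambda-H_0|\leq\eta_1H_0$. This holds for $j=0$. Assume it for some $j<n$. By Step 1, $U_\lambda$ and $\pa_\tau U_\lambda$ are bounded on that set.

Let $s\in B_{j+1/2}$. By Cauchy's estimate, the state \eqref{state} at $\tau^j$ is within $O(\ep n/\delta_1)$ of the constant $(U_\lambda,\pa_\tau U_\lambda)(s,\tau^j)$. Continue $U_\lambda(s,\cdot)$ beyond $\tau^j$ by the solution of $Y''=f(Y)$ with these data. This preserves \eqref{claim}, so $Y$ exists and stays near $W$ up to $\tau_2$. Since $(Y,Y')$ is itself an orbit for $\tau\geq\tau^j$, the orbit \eqref{state} exists up to $\tau^{j+1}$ and stays within $O(\ep^{1/2}n/\delta_1)$ of it. It is holomorphic in $s$.

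Cauchy's estimate now gives $|\pa_s^2U_\lambda|\lesssim(n/\delta_1)^2$ on $B_{j+1}\times[\tau_1,\tau^{j+1}]$. On this set, \eqref{slow} yields
$$
|H_\lambda(s,\tau)-H_\lambda(s,\tau_1)|\leq C\ep^2(n/\delta_1)^2e^{-2\tau_1}\leq\eta_1H_0/2,
$$
provided $\tau_1$ was chosen large enough. With \eqref{start}, this closes the induction. For $j=n$, Step 1 gives $U_\lambda(s_0,\tau_2)\geq M-1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:rigid}}

By Theorem \ref{th:main}, $w$ is the restriction of some $U=U_\cbf$, and $\rho=0$ on $[R,-R]$.

\begin{proof}[Proof of case \textup{(i)}]
Suppose that $\rho=0$ and $U=w$ for $0\leq t<t_1$, where $0<t_1<\infty$. This is true for $t_1=|R|$. Then $\rho(t_1)=0$. By finite speed of propagation away from the axis, $U=w$ on $\{r>|t-t_1|,\ t\geq0\}$. So $U$ is bounded on $\{r>|t-t_1|\}$. Continuity in $\Hc_0$ gives $w\to0$ as $(t,r)\to(t_1,0)$. Lemma \ref{lem:vertex} and Proposition \ref{pr:alt} thus apply at $t_1$, with $\ell=0$ and $\iota=1$.

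In case (B), the functions $s\mapsto U(t_1+r^\gamma s,r)$ are holomorphic and uniformly bounded, and they tend to $0$ for real $s<0$ as $r\to0$. By Vitali's theorem this contradicts $\alpha\neq0$. Hence $t_1$ is regular, and $\vec U$ is continuous in $\Hc_0$ near $t_1$.

For $t$ slightly larger than $t_1$, the function $u=r^{-\nu}(U-w)$ is supported in $r\leq t-t_1$, where $U$ and $w$ are small. It has zero data at $t_1$ and solves $(\pa_t^2-\Delta)u=F$ on $\Rb^N$, with $|F|\leq\eta\,r^{-2}|u|$ and $\eta$ as small as we wish. By Kato and Yajima \cite{KY}, for $N\geq3$ the operators $r^{-1}(-\Delta-z)^{-1}r^{-1}$ are bounded on $L^2(\Rb^N)$ uniformly in $z\notin[0,\infty)$. The Laplace transform in time then gives
$$
\|r^{-1}u\|_{L^2L^2}\lesssim\|rF\|_{L^2L^2}\leq\eta\|r^{-1}u\|_{L^2L^2}
$$
on a short interval. The right side is finite by Hardy's inequality, so $u=0$ there.

It follows that $U=w$ for all $t\geq0$ and that all positive times are regular. Proposition \ref{pr:infinite} concludes the proof.
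\end{proof}

\begin{proof}[Proof of case \textup{(ii)}]
Let $G(w)=\int_0^w|g|$, which is a homeomorphism of $\Rb$. The oscillation of $G(U(t,\cdot))$ on an interval is at most the energy in that interval. We claim that if $\rho=0$ and the energy is bounded on an open interval $I$, then every finite $t_1\in\overline I$ is regular.

Say $t_1=0$. Since $V\geq0$, the energy in a domain of determinacy does not increase. So $U$ is bounded on $\{r>\operatorname{dist}(t,I)\}$, which contains $\{r>|t|\}$. By Fatou's lemma $\vec U(0)$ has finite energy. Hence $U(0,r)$ tends to a zero $\ell$ of $g$ as $r\to0$, and $(U-\ell,\pa_tU)(0)$ has finite norm on $(0,1)$.

For $|t|<r$, the energy of $\vec U(t)$ in $[r,3r]$ is at most that of $\vec U(0)$ in $[0,4r]$, which is $o(1)$ as $r\to0$. Thus the oscillation of $U(t,\cdot)$ on $[r,3r]$ is $o(1)$. Integrating $\pa_tU$ in time shows that the mean square of $U(t,\cdot)-U(0,\cdot)$ on $[r,3r]$ is $o(1)$ as well. So $U\to\ell$ in the cone as $r\to0$, and Lemma \ref{lem:vertex} applies. Since $U$ is bounded on $I\times(0,\infty)$, Proposition \ref{pr:finite} excludes (B). This proves the claim.

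In particular all times in $(R,-R)$ are regular. Let $I$ be the component of the open set of regular times that contains them. By \eqref{an} and \eqref{regular}, the flux $r\pa_tU\pa_rU$ vanishes at $r=\infty$ and at $r=0$, so the energy is constant on $I$. By the claim, $I=\Rb$. Proposition \ref{pr:infinite} concludes the proof.
\end{proof}

\subsection{The case $R=0$}

\begin{proof}[Proof of Proposition \ref{pr:sharp}]
Here $g'(0)=5$ and $g'(\pi)=-2$. Let $\psi(r)$ solve $r\psi'=-g(\psi)$ with $\psi(0)=\pi$ and $\psi(\infty)=0$. After rescaling, its orbit is $x_{0,\xi_0}$ for a small $\xi_0\in\Pi^uX\simeq\Rb^5$.

At the vacuum $\pi$, case $(s)$ of Lemma \ref{lem:LP} gives an analytic local stable manifold, made of exponentially converging orbits. It is a graph over $\Pi^sX$ and has codimension $3$. Continue $x_{0,\xi}$ by the true equation to a large fixed $\tau$, and compose with the defining function of this graph. We obtain an analytic map $\Psi$ from a neighbourhood of $\xi_0$ in $\Rb^5$ to $\Rb^3$, with $\Psi(\xi_0)=0$.

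An element of $\ker d\Psi(\xi_0)$ gives, injectively, a solution of
$$
\pa_t^2z+\mathcal Lz=0,\qquad\mathcal L=-\pa_r^2-r^{-1}\pa_r+r^{-2}f'(\psi),
$$
with $|z|+r|\pa_rz|\lesssim\min(r^\beta,r^{-\beta})$ for $|t|\leq r$. By Subsection \ref{sub:an}, $z$ also satisfies \eqref{an}. So $\pa_t^5z$ is a solution whose state is $O(e^{(5+\beta)\tau})$ as $\tau\to-\infty$. The linearised flow grows at most like $e^{5\tau}$ on $(-\infty,0]$, so $\pa_t^5z=0$ for large $r$. By sideways uniqueness, a nonzero $z$ has the form
$$
z=\sum_{j\leq n}b_j(r)t^j,\qquad n\leq4,\quad b_n\neq0,\qquad|b_j|+r|b_j'|\lesssim r^{-j}\min(r^\beta,r^{-\beta}).
$$
The two top coefficients lie in the kernel of $\mathcal L$ and decay at infinity, so they are multiples of $g(\psi)$. If $n\geq2$, then $\mathcal Lb_{n-2}=-n(n-1)b_n$. Multiply by $g(\psi)\,r$ and integrate by parts. The boundary term at infinity vanishes. Since $g(\psi)$ and $r\pa_rg(\psi)$ are $O(r^2)$ at $0$, the boundary term there is $O(r^{4-n+\beta})$ and vanishes too. This gives $\int g(\psi)^2r\,dr=0$, which is false.

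Hence $n\leq1$, and the kernel has dimension at most $2$. So $\Psi$ is a submersion at $\xi_0$, and $\Psi^{-1}(0)$ is locally a surface. The stationary solutions account only for a curve of parameters. Any other point of this surface gives a non-stationary global orbit that converges exponentially to $(\pi,0)$ as $\tau\to\infty$ and to $0$ as $\tau\to-\infty$. The corresponding solution has finite energy at $t=0$, and $\|\vec w(t)\|_{\Hc_{|t|}}\to0$ by \eqref{energy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDKM} C.~Collot, T.~Duyckaerts, C.~Kenig and F.~Merle, \emph{On classification of non-radiative solutions for various energy-critical wave equations}, arXiv:2211.16085.

\bibitem{CDKM6} C.~Collot, T.~Duyckaerts, C.~Kenig and F.~Merle, \emph{Soliton resolution for the radial quadratic wave equation in space dimension 6}, arXiv:2201.01848.

\bibitem{CL} R.~C\^ote and C.~Laurent, \emph{On the set of non radiative solutions for the energy critical wave equation}, arXiv:2406.14932.

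\bibitem{Do} R.~Donninger, \emph{On stable self-similar blowup for equivariant wave maps}, Comm. Pure Appl. Math. 64 (2011).

\bibitem{DKMM} T.~Duyckaerts, C.~Kenig, Y.~Martel and F.~Merle, \emph{Soliton resolution for critical co-rotational wave maps and radial cubic wave equation}, Comm. Math. Phys. 391 (2022).

\bibitem{DKM11} T.~Duyckaerts, C.~Kenig and F.~Merle, \emph{Universality of blow-up profile for small radial type II blow-up solutions of the energy-critical wave equation}, J. Eur. Math. Soc. 13 (2011).

\bibitem{DKM13} T.~Duyckaerts, C.~Kenig and F.~Merle, \emph{Classification of radial solutions of the focusing, energy-critical wave equation}, Camb. J. Math. 1 (2013).

\bibitem{DKM23} T.~Duyckaerts, C.~Kenig and F.~Merle, \emph{Soliton resolution for the radial critical wave equation in all odd space dimensions}, Acta Math. 230 (2023).

\bibitem{HR} J.~Hale and G.~Raugel, \emph{Regularity, determining modes and Galerkin methods}, J. Math. Pures Appl. 82 (2003).

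\bibitem{JL} J.~Jendrej and A.~Lawrie, \emph{Soliton resolution for energy-critical wave maps in the equivariant case}, arXiv:2106.10738.

\bibitem{JYZ} J.~Jendrej, Y.~Yin and L.~Zhao, \emph{Nonexistence of blow-up solutions with smooth radiation for energy-critical equivariant wave maps}, arXiv:2607.04952.

\bibitem{JK} H.~Jia and C.~Kenig, \emph{Asymptotic decomposition for semilinear wave and equivariant wave map equations}, Amer. J. Math. 139 (2017).

\bibitem{KY} T.~Kato and K.~Yajima, \emph{Some examples of smooth operators and the associated smoothing effect}, Rev. Math. Phys. 1 (1989).

\bibitem{KW} O.~Kavian and F.~Weissler, \emph{Finite energy self-similar solutions of a nonlinear wave equation}, Comm. Partial Differential Equations 15 (1990).

\bibitem{Ki} K.~Kirchg\"assner, \emph{Wave-solutions of reversible systems and applications}, J. Differential Equations 45 (1982).

\bibitem{LSW} L.~Li, R.~Shen and C.~Wang, \emph{Classification of radial non-radiative solutions to the 5D nonlinear wave equations}, arXiv:2211.16907.

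\bibitem{Sh} R.~Shen, \emph{The radiation theory of radial solutions to 3D energy critical wave equations}, arXiv:2212.03405.

\bibitem{VI} A.~Vanderbauwhede and G.~Iooss, \emph{Center manifold theory in infinite dimensions}, Dynamics Reported (N.S.) 1 (1992).

\end{thebibliography}

\end{document}
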